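\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\bs v}
\newcommand{\bn}{\bs n}
\newcommand{\bb}{\bs b}
\newcommand{\bw}{\bs w}
\newcommand{\bX}{\bs X}
\newcommand{\bI}{\bs I}
\newcommand{\bphi}{\bs\varphi}
\newcommand{\La}{\bs\Lambda}
\newcommand{\Ep}{\bs{\mathcal E}}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CU}{\mathcal U}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CA}{\mathcal A}
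\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf Global approximate controllability of the\\[0.15cm]
Navier--Stokes--Nernst--Planck--Poisson system\\[0.2cm] by the wall potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider an electrolyte in a smooth, simply connected, three-dimensional container with no-slip walls that no ion can cross. The only control is the electric potential applied at the wall. We prove that the velocity and all ionic concentrations can be steered approximately from any state to any state in any positive time, and can even be made to follow any curve of states. The only constraints are nonnegativity and conservation of mass. It suffices to act on an arbitrarily small electrode on each boundary component, or to modulate seven fixed voltage patterns. The result holds for Stokes and Navier--Stokes flow, for any number of species with distinct mobilities, and for constant diffusion and permittivity matrices that need not coincide. In particular, wall voltages mix arbitrarily well and arbitrarily fast. For a neutral electrolyte with arbitrary data, one short pulse makes the solution global and exponentially convergent to the uniform rest state.
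\end{abstract}

\section{Introduction}

Fluids in microscopic channels are hard to mix. There is no turbulence, there is little room for moving parts, and diffusion takes too long. If the fluid carries ions, one can instead apply voltages at the wall and let the electric field do the stirring. Cavalleri and Plato \cite{CP} recently formulated the design of such a mixer as an optimal control problem. They proved that optimal voltages exist and derived first-order conditions for them. These results do not say how well an optimal voltage mixes, or whether the device has limits that no voltage can overcome. In this paper we determine the closure of the set of all evolutions that wall voltages can produce.

\paragraph{The state system.}
Let $\Omega\subset\R^3$ be a bounded domain with boundary $\Gamma$ and outer normal $\bn$. It contains a fluid with velocity $\bv$ and $N$ ionic species with concentrations $c_i$, valences $z_i$ and diffusivities $D_i$. With the charge density $\rho=\sum_i z_ic_i$ and the potential $\psi$, the equations in $(0,T)\times\Omega$ are
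\begin{subequations}\label{eq:sys}
\begin{align}
\kappa(\partial_t\bv+\iota\,\bv\cdot\nabla\bv)-\Delta\bv+\nabla p+\rho\nabla\psi&=0,\qquad \nabla\cdot\bv=0,\\
\partial_tc_i+\nabla\cdot(c_i\bv)-D_i\nabla\cdot\big(\La(\nabla c_i+z_ic_i\nabla\psi)\big)&=0,\\
-\nabla\cdot(\Ep\nabla\psi)&=\rho,
\end{align}
and on $(0,T)\times\Gamma$ we require
\begin{equation}
\bv=0,\qquad \La(\nabla c_i+z_ic_i\nabla\psi)\cdot\bn=0,\qquad \Ep\nabla\psi\cdot\bn+\tau\psi=\xi .
\end{equation}
\end{subequations}
The scalar $\xi$ is the control. The values $\iota=0$ and $\iota=1$ give Stokes and Navier--Stokes flow. The classical model has $\La=\Ep=I$. A medium with director $\bs d$ has $\La=I+\lambda\,\bs d\otimes\bs d$ and $\Ep=I+\varepsilon\,\bs d\otimes\bs d$. The system of \cite{CP} is the case $\iota=0$, $N=2$, $z_i=\pm1$, $D_i=1$, $\lambda=\varepsilon$. There $\bs d$ may depend on the position, whereas we take it constant.

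\paragraph{Mixing by the wall potential.}
The functional minimized in \cite{CP} is
\begin{equation}\label{eq:cost}
\mathcal J=\frac12\int_0^T\Big(-\alpha_{\bv}\norm{\nabla\times\bv}_{L^2(\Omega)}^2+\sum_i\alpha_i\norm{c_i-c_{Q,i}}_{L^2(\Omega)}^2+\alpha_\xi\norm{\xi}_{L^2(\Gamma)}^2\Big)\dd t,
\end{equation}
and mixing corresponds to constant targets $c_{Q,i}$. It is not obvious that the tracking terms can be made small. One scalar on the boundary has to govern $N$ concentrations and a velocity in the bulk. The linearization at the neutral rest state has no control over the velocity at all. The applied field solves an elliptic equation, so it cannot be localized, and a strong field piles up ions against the wall. Finally, for general parameters it is not known whether regular solutions exist up to time $T$.

\paragraph{Related literature.}
For the isotropic system, local strong solutions, which are global in two dimensions, were constructed in \cite{BFS}. In three dimensions, global regularity with Stokes flow is proved in \cite{CIL,Lee} for two species and for certain mixtures with equal diffusivities. For $\La\ne\Ep$, weak solutions are obtained in \cite{HLP}. Enhanced dissipation of ions in an imposed Couette flow is studied in \cite{PW}. We know of no earlier controllability theorem for \eqref{eq:sys}.

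For passive scalars, relaxation enhancing flows are characterized in \cite{CKRZ} and are generated by controlled fluid equations in \cite{KNRT}; optimal boundary stirring is treated in \cite{HW}. Local controllability of the Fokker--Planck equation by a distributed drift is proved in \cite{DL}. Small-time global boundary controllability is known for the Navier--Stokes equations \cite{CMS} and for chemotaxis--fluid systems \cite{TY} with Navier slip on the uncontrolled wall, when the velocity itself is controlled. Closer to our situation, the Boussinesq system is steered through the temperature alone in \cite{NR}.

Several of our tools come from elsewhere. Lie brackets are used in infinite dimensions in \cite{AS,AC,BP}, and our way of composing approximate transitions follows that literature. Separating species by powers of their mobilities is an idea from ensemble control \cite{LK}. Runge approximation was used for Lagrangian control in \cite{GH}, and the role of shears among volume-preserving fields goes back to \cite{And}.

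\paragraph{Main results and outline of the paper.}
We prove the following.
\begin{itemize}
\item \emph{Controllability and tracking.} Every curve of states with nonnegative concentrations and the correct masses is approximated by controlled solutions, together with any such final state (Theorem~\ref{thm:main}).
\item \emph{Perfect mixing.} Without a bound or penalty on the control, the infimum of the mixing cost is zero (Corollary~\ref{cor:mix}).
\item \emph{Global solutions after one pulse.} A neutral electrolyte with arbitrary data has a global regular solution for a suitable control of arbitrarily short duration (Corollary~\ref{cor:pulse}).
\end{itemize}
The main new device is an accelerating sequence of small sweeps that empties a layer along the wall while the solution stays bounded in $L^4$. Once the layer is empty, fields of any strength can be applied. Their commutators rearrange each species separately, and closed loops transfer momentum to the fluid. These motions preserve volume. To concentrate the ions, we repeatedly move the empty layer into the bulk and create a new one.

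Section~\ref{sec:not} fixes the notation. Section~\ref{sec:main} states the results and derives the a priori estimates. Section~\ref{sec:wall} empties the layer, Section~\ref{sec:bulk} treats compactly supported concentrations, and Section~\ref{sec:proof} completes the proofs.

\section{Notation and preliminaries}\label{sec:not}

\paragraph{Constants and function spaces.}
Unless stated otherwise, $C$ depends only on the objects fixed in Assumption~\ref{ass}. We write $\norm\cdot_p$ for the norm of $L^p(\Omega)$, $\PP$ for the Helmholtz projection onto $L^p_\sigma(\Omega)$, and $\CA$ for the Stokes operator divided by $\kappa$. A state is a pair $y=(\bv,c)$ in
\[
\CY\coloneqq L^4_\sigma(\Omega)\times L^4(\Omega)^N,
\]
whose norm is $\norm\cdot$. For $M\in(0,\infty)^N$, the closed convex set $\CY_M$ consists of the states with $c_i\ge0$ and $\int_\Omega c_i=M_i$. We put $\bar c_i\coloneqq M_i/|\Omega|$.

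\paragraph{Useful inequalities.}
Let $S(t)$ be the product of $e^{-t\CA}$ and the semigroups of $D_i\nabla\cdot\La\nabla$ with conormal boundary conditions. It is analytic and compact on $\CY$. For $0<t\le1$, $1<q<\infty$ and $q\le r\le\infty$, it maps $L^q$ to $L^r$ with norm at most
\begin{equation}\label{eq:LqLr}
C\,t^{-\frac32(\frac1q-\frac1r)} .
\end{equation}
The same bound with an additional factor $t^{-1/2}$ holds for $\nabla S(t)$, and for $S(t)$ applied to a weak divergence; see, e.g., \cite{Giga}.

For $p\in\{2,4\}$, $\eta>0$, large $R$ and $c\ge0$ we also have
\begin{equation}\label{eq:trace}
R\int_\Gamma c^p\le\eta\int_\Omega|\nabla c^{p/2}|^2+C_\eta\,\mathcal B_{p,R}(c),\qquad
\mathcal B_{p,R}(c)\coloneqq R\int_\Gamma\Big(R^3\int_{\Omega\cap B(x,1/R)}c\Big)^p\dd\mathcal H^2(x).
\end{equation}
Indeed, on a Lipschitz domain of unit size, the trace, Sobolev and H\"older inequalities bound the boundary integral of $c^p$ by $\eta\int|\nabla c^{p/2}|^2+C_\eta(\int c)^p$. We rescale this to the sets $\Omega\cap B(x,1/R)$ and integrate over $x\in\Gamma$. H\"older's inequality also gives
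\begin{equation}\label{eq:crude}
\mathcal B_{p,R}(c)\le CR^2\norm c_p^p .
\end{equation}

\paragraph{A defining function.}
We fix $g\in C^\infty(\R^3)$ with $\Omega=\{g>0\}$, equal to the signed distance near $\Gamma$, constant outside a large ball, and with only nondegenerate critical points in $\Omega$. By the coarea formula and the Morse lemma in dimension three,
\begin{equation}\label{eq:morse}
|\{a<g\le b\}|\le C(b-a)\qquad\text{for }0\le a<b .
\end{equation}

\paragraph{The anisotropy matrices.}
Choose $P$ such that $\La=PP^{\mathsf T}$ and $P^{-1}\Ep P^{-\mathsf T}$ is diagonal. In the coordinates $\tilde x=P^{-1}x$, the vector field $\La\nabla h$ is the Euclidean gradient of $h$. We define
\[
\CP\coloneqq\operatorname{span}\{\tilde x_1,\ \tilde x_2,\ \tilde x_3,\ \tilde x_1\tilde x_2,\ \tilde x_1\tilde x_3,\ \tilde x_2\tilde x_3,\ \tilde x_1\tilde x_2\tilde x_3\}.
\]
Each $h\in\CP$ is affine in each $\tilde x_j$. It therefore satisfies both $\nabla\cdot(\Ep\nabla h)=0$ and $\nabla\cdot(\La\nabla h)=0$.

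\paragraph{Splitting of the electric potential.}
We write $\psi=G\rho+h$ with $h=H\xi$. Here $G\rho$ solves the Poisson equation with zero Robin data, and $H\xi$ solves the homogeneous equation with Robin data $\xi$. Since $G$ maps $L^4(\Omega)$ to $W^{2,4}(\Omega)$,
\begin{equation}\label{eq:G}
\norm{G\rho}_{C^1(\overline\Omega)}\le C\norm\rho_4 .
\end{equation}

\paragraph{Rearrangements.}
For $f\ge0$, let $f^*$ be the decreasing rearrangement. We write $f'\prec f$ if $f$ and $f'$ have the same mass and $\int_0^s(f')^*\le\int_0^sf^*$ for all $s$. On a bounded open set $O$, the weak closure in $L^4(O)$ of the functions equimeasurable with $f$ is $\{f'\ge0:f'\prec f\}$; see \cite{Ryff,ALT}.

\begin{lem}\label{lem:major}
Let $0<V\le|\Omega|$ and $0\le\mu\le1$. Let $f\ge0$ have mass $m$, of which at most $\mu m(1-V/|\Omega|)$ lies outside some set of measure at most $V$. Then $(1-\mu)f_1+\mu m/|\Omega|\prec f$ for every $f_1$ of mass $m$ with $0\le f_1\le m/V$.
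\end{lem}
\begin{proof}
The concave function $\int_0^sf^*$ dominates $(1-\mu)m\min\{1,s/V\}+\mu ms/|\Omega|$ at $s=0$, $s=V$ and $s=|\Omega|$, hence everywhere. Moreover, $\int_0^sf_1^*\le m\min\{1,s/V\}$.
\end{proof}

\section{Controllability of the state system}\label{sec:main}

\begin{ass}\label{ass}
The following conditions hold throughout.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item \textup{(Domain.)} $\Omega\subset\R^3$ is bounded, smooth and simply connected.
\item \textup{(Anisotropy.)} $\La$ and $\Ep$ are constant, symmetric and positive definite.
\item \textup{(Parameters.)} $\kappa,\tau,D_i>0$ and $\iota\in\{0,1\}$. The signed mobilities $m_i\coloneqq D_iz_i$ are nonzero and pairwise distinct.
\item \textup{(Electrodes.)} The space $\CU\subset C^\infty(\Gamma)$ is one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C_c^\infty(\Gamma_0)$, for an open set $\Gamma_0\subset\Gamma$ that meets every component of $\Gamma$;
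\item the seven-dimensional space $\{\Ep\nabla h\cdot\bn+\tau h:h\in\CP\}$.
\end{enumerate}
\end{enumerate}
\end{ass}

\begin{definition}[Controls and solutions]
A \emph{control} is a finite sum $\xi=\sum_ja_j(t)\xi_j$ with $\xi_j\in\CU$ and bounded measurable $a_j$. It is \emph{smooth} if all $a_j\in C_c^\infty(0,T)$. A \emph{solution} is a function $y\in C([0,T];\CY)$ that satisfies Duhamel's formula for \eqref{eq:sys} with respect to $S(t)$.
\end{definition}

Solutions are unique and are bounded for positive times; see Section~\ref{sec:local}.

\begin{thm}[Global approximate controllability and tracking]\label{thm:main}
Let $T,\eta>0$ and $y_0,y_1\in\CY_M$, and let $y_Q\in L^2(0,T;\CY)$ take values in $\CY_M$. There is a smooth control for which the solution with $y(0)=y_0$ exists on $[0,T]$ and satisfies
\[
\norm{y(T)-y_1}+\norm{y-y_Q}_{L^2(0,T;\CY)}<\eta .
\]
\end{thm}

Every solution starting in $\CY_M$ stays there, so the class of targets cannot be enlarged.

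\begin{cor}[Value of the mixing problem]\label{cor:mix}
Let $y_0\in\CY_M$, and take $c_{Q,i}=\bar c_i$, $\alpha_i\ge0$ and $\alpha_\xi=0$ in \eqref{eq:cost}. The infimum of $\mathcal J$ over smooth controls whose solution exists on $[0,T]$ is $0$ if $\alpha_{\bv}=0$, and $-\infty$ if $\alpha_{\bv}>0$.
\end{cor}

In particular, for a constant director and under (A1), these are the limits of the optimal values in \cite{CP} under the constraint $|\xi|\le R$ as $R\to\infty$.

\begin{cor}[One pulse suffices]\label{cor:pulse}
Let $\sum_iz_iM_i=0$, $y_0\in\CY_M$ and $T>0$. There is a smooth control, extended by zero after time $T$, for which the solution exists on $[0,\infty)$ and converges exponentially to $(0,\bar c)$ in $\CY$.
\end{cor}

\begin{remark}
Some condition distinguishing the species is necessary, since two identical species with equal data remain equal. The constancy of $\La$ and $\Ep$ is used in an essential way in Section~\ref{sec:bulk}, and we do not cover variable directors. We obtain neither exact controllability nor a bound on the voltage. Corollary~\ref{cor:pulse} makes no claim about the regularity of uncontrolled solutions.
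\end{remark}

\subsection{Local well-posedness and the transition cost}\label{sec:local}

Duhamel's formula has the form
\[
y(t)=S(t)y_0+\int_0^tS(t-s)\big[\mathcal N(y,y)+\mathcal L(h)y\big]\dd s .
\]
By \eqref{eq:LqLr} and \eqref{eq:G}, for $r\in\{4,\infty\}$ and $t\le1$,
\[
\norm{S(t)\mathcal N(y,y')}_r\le Ct^{-7/8}\norm y_r\norm{y'}_4,\qquad
\norm{S(t)\mathcal L(h)y}_r\le Ct^{-7/8}\norm{\nabla h}_\infty\norm y_4 .
\]
The contraction principle and the singular Gronwall lemma give a unique local solution, and $t^{3/8}\norm{y(t)}_\infty$ is locally bounded. The solution continues as long as $\norm{y(t)}$ stays bounded. If it exists on $[0,T]$, then so do the solutions for nearby data, and they converge in $C([0,T];\CY)$. This holds both for convergence of $y_0$ in $\CY$ and for bounded almost everywhere convergence of the coefficients $a_j$. Each $c_i$ lies in $L^2(0,T;W^{1,2}(\Omega))$ and is the weak solution, with zero total flux at $\Gamma$, of
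\begin{equation}\label{eq:lin}
\partial_tc_i+\nabla\cdot\big(c_i(\bX_i+\bb_i)\big)=D_i\nabla\cdot(\La\nabla c_i),\qquad
\bX_i\coloneqq-m_i\La\nabla h,\quad \bb_i\coloneqq\bv-m_i\La\nabla G\rho .
\end{equation}
The drift is in $L^2(0,T;L^\infty(\Omega))$. Hence this linear problem is well posed in $L^2(\Omega)$ and preserves sign and mass.

We assign to a solution on $[0,t]$ the cost $\int_0^t(1+\norm{y(s)}^2)\dd s$. For $y,y'\in\CY_M$ we set
\[
\CT(y,y')\coloneqq\lim_{\eta\downarrow0}\ \inf\{\text{costs of solutions that start at $y$ and end within $\eta$ of $y'$}\}.
\]
Our goal is to show that $\CT$ vanishes identically.

\begin{lem}\label{lem:T}
We have $\CT(y,y'')\le\CT(y,y')+\CT(y',y'')$. If $y_n\rightharpoonup y'$ weakly in $\CY$, then $\CT(y,y')\le\liminf_n\CT(y,y_n)$.
\end{lem}
\begin{proof}
For the first claim, fix a control for the second transition. By continuous dependence it works, at nearly the same cost, from a neighborhood of $y'$. We then choose the first control so as to end in that neighborhood.

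For strongly convergent sequences the second claim is immediate from the definition. In general, let $F_t$ be the solution map for $\xi=0$. The $F_ty_n$ are uniformly bounded on a common time interval, so $\CT(y,F_ty_n)\le\CT(y,y_n)+Ct$ with $C$ independent of $n$ and $t$. Since $S(t)$ is compact, $f(t)=\limsup_n\norm{F_ty_n-F_ty'}$ satisfies $f(t)\le C\int_0^t(t-s)^{-7/8}f(s)\dd s$ for $t>0$. Thus $f(t)=0$, and $\CT(y,F_ty')\le\liminf_n\CT(y,y_n)+Ct$. We let $t\downarrow0$.
\end{proof}

\subsection{The fields generated by the electrodes}

\begin{lem}\label{lem:runge}
\textup{(i)} Every $h\in\CP$ is a limit in $C^2_{\mathrm{loc}}(\Omega)$ of elements of $H\CU$.

\textup{(ii)} There is a finite family $h_1,\dots,h_J\in H\CU$, invariant under change of sign, such that $\max_j\La\nabla h_j\cdot\bn>0$ on $\Gamma$.
\end{lem}
\begin{proof}
In case (b) we have $H\CU=\CP$, and linear functions give (ii). Consider case (a).

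(i) Let $r>0$ be small, and let $f\in L^2(\Omega)$ be supported in $\{g\ge r\}$ and orthogonal to $H\CU$. Since $\int_\Omega fH\xi=\int_\Gamma\xi\,Gf$, the function $Gf$ vanishes on $\Gamma_0$. By the Robin condition, so does its conormal derivative. Unique continuation gives $Gf=0$ on every component of $\{0<g<r\}$. Integration by parts now yields $\int fh=0$ for $h\in\CP$. Hence $h$ is a limit of elements of $H\CU$ in $L^2(\{g\ge r\})$, and interior estimates finish the argument.

(ii) By compactness it suffices to exclude a point $x_0\in\Gamma$ at which $\La\nabla H\xi\cdot\bn$ vanishes for all $\xi\in\CU$. Let $G(x,x')$ be the symmetric Robin Green function. It is smooth off the diagonal of $\overline\Omega\times\overline\Omega$, and $H\xi(x)=\int_\Gamma G(x,\cdot)\xi$. For such a point, $x'\mapsto\La\nabla_xG(x_0,x')\cdot\bn(x_0)$ has zero Cauchy data on $\Gamma_0\setminus\{x_0\}$, so it vanishes in $\Omega$. Thus $(\La\nabla Gf\cdot\bn)(x_0)=0$ for $f\in C_c^\infty(\Omega)$ and, by \eqref{eq:G}, for all $f\in L^4(\Omega)$. This fails when $Gf$ is a smooth function that equals $1$ on $\Gamma$ and has gradient $-\tau\bn/(\Ep\bn\cdot\bn)$ there.
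\end{proof}

\subsection{A priori estimates}\label{sec:est}

Let $h=H\xi$ be a step function in time, with values extended to functions in $C_c^\infty(\R^3)$. We fix a species, drop its index, and denote by $\Phi_t$ the flow of $\bX$ on $\R^3$. In the next two lemmas we assume that, on a time interval of length at most one,
\begin{equation}\label{eq:boot}
\norm{\bb}_{L^2_tL^\infty_x}\le1
\end{equation}
and that the first and second derivatives of $\Phi_t^{\pm1}$ are bounded by $C_0$. Constants may depend on $C_0$, but not on the size of $\bX$. The first lemma is a version of the method of exponential weights \cite{Dav}.

\begin{lem}\label{lem:weight}
Let $c\ge0$ solve the linear problem \eqref{eq:lin}. Let $\theta\ge1$, and let $\zeta_0>0$ be smooth with $|\nabla^k\zeta_0|\le C_0\theta^k\zeta_0$ for $k=1,2$. Suppose that $\zeta(t)\coloneqq\zeta_0\circ\Phi_{t_0}\circ\Phi_t^{-1}$ satisfies $\La\nabla\zeta\cdot\bn\ge0$ on $\Gamma$. Then
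\[
\int_\Omega c(t)\zeta(t)\le C\int_\Omega c(t_0)\zeta_0\qquad\text{if }\ 0\le t-t_0\le C_0\theta^{-2}.
\]
\end{lem}
\begin{proof}
Since $\partial_t\zeta+\bX\cdot\nabla\zeta=0$, we have
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega c\zeta=\int_\Omega c\big(D\nabla\cdot(\La\nabla\zeta)+\bb\cdot\nabla\zeta\big)-D\int_\Gamma c\,\La\nabla\zeta\cdot\bn\le C(\theta^2+\theta\norm\bb_\infty)\int_\Omega c\zeta .
\]
By \eqref{eq:boot}, $\theta\int_{t_0}^t\norm\bb_\infty\le\theta\sqrt{t-t_0}$. Gronwall's lemma gives the claim.
\end{proof}

\begin{lem}\label{lem:Lp}
For $p\in\{2,4\}$ put $\omega=(\det\nabla\Phi_t)^{p-1}\circ\Phi_t^{-1}$ and $E_p=\int_\Omega c^p\omega$, which is comparable to $\norm c_p^p$. At times when $|\bX|\le C_0R$, with $R$ large,
\[
E_p'+C^{-1}\norm{\nabla c^{p/2}}_2^2\le C(1+\norm\bb_\infty^2)E_p+C\mathcal B_{p,R}(c).
\]
The last term is absent when $\bX=0$.
\end{lem}
\begin{proof}
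We test \eqref{eq:lin} with $pc^{p-1}\omega$. Because $\partial_t\omega+\bX\cdot\nabla\omega=(p-1)\omega\nabla\cdot\bX$,
\[
\int_\Omega c^p\partial_t\omega+p\int_\Omega c\bX\cdot\nabla(c^{p-1}\omega)=(p-1)\int_\Gamma c^p\omega\,\bX\cdot\bn .
\]
We estimate this by \eqref{eq:trace}. The functions $\omega^{\pm1}$ and $\nabla\omega$ are bounded, so Young's inequality handles the remaining terms.
\end{proof}

To recover \eqref{eq:boot}, we use the response of the fluid to the applied field,
\[
\bw(t)\coloneqq\int_0^te^{-(t-s)\CA}\PP(\rho\nabla h)\dd s .
\]

\begin{lem}\label{lem:fluid}
Let $K\ge1$. Suppose that $\norm{\bv(0)}_4$, $\norm\bw_4$ and all $\norm{c_i}_4$ are at most $K$ on $[0,t]$. If $t$ is small in terms of $K$, then $\norm\bv_4\le CK$ on $[0,t]$, and
\[
\norm{\bb_i}_{L^2(0,t;L^\infty)}\le C_Kt^{1/8}+C\int_0^t(t-s)^{1/8}\norm{\rho\nabla h}_4\dd s .
\]
\end{lem}
\begin{proof}
Duhamel's formula gives $\norm\bv_{L^\infty L^4}\le CK+CK^2t+Ct^{1/8}\norm\bv_{L^\infty L^4}^2$. The first bound follows by continuity in time. Next, $\norm{e^{-s\CA}\bs f}_{L^2(0,t;L^\infty)}\le Ct^{1/8}\norm{\bs f}_4$ by \eqref{eq:LqLr}. By Minkowski's and Young's inequalities, $\norm\bv_{L^2L^\infty}$ is therefore at most the asserted right-hand side plus $Ct^{1/8}\norm\bv_{L^\infty L^4}\norm\bv_{L^2L^\infty}$. We absorb this term and use \eqref{eq:G} for the rest of $\bb_i$.
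\end{proof}

\section{Depletion of a layer along the wall}\label{sec:wall}

\begin{propo}\label{prop:wall}
There are $\gamma,C_*>0$ and $\ell_0\in\mathbb N$ with the following property. Let $\ell\ge\ell_0$ and $K\ge1$, and let $\delta>0$ be small in terms of $\ell$ and $K$. For every $y=(\bv,c)\in\CY_M$ with $\norm y\le K$ there is $y'=(\bv',c')\in\CY_M$ such that
\[
\CT(y,y')\le C_{\ell,K}\,\delta^2,\qquad c'=0\ \text{ on }\{0<g\le\gamma\delta\}.
\]
If $c_i$ is bounded, then in addition
\begin{equation}\label{eq:leak}
\int_{\{g>r\}}c_i'\le\int_{\{g>r\}}c_i+C_*4^{-\ell}\delta\norm{c_i}_\infty\qquad\text{for all }r\ge C_*\delta .
\end{equation}
\end{propo}

The idea is as follows. A short push toward the wall, followed by the reverse push, leaves a nearly empty layer. The next sweep is slightly shorter, so only the few remaining ions reach the wall. It can therefore be much faster.

\begin{proof}
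Take $h_1,\dots,h_J$ from Lemma~\ref{lem:runge}, extended to $\R^3$, and set
\[
a_k=\delta(1+2^{-k}),\qquad R_k=2^{8k}/\delta,\qquad\theta_k=4^k/\delta .
\]
The control consists of the blocks $k=\ell,\dots,L$. In block $k$ we make one round trip for each $j=1,\dots,J$: we apply $h=R_kh_j$ for a time $a_k/R_k$, and then $h=-R_kh_j$ for the same time. The block ends with a pause of length $\theta_k^{-2}$, during which $h=0$. The round trips of block $k$ take a total time $t_k\le C\delta^22^{-8k}$. The blocks $k,\dots,L$ together take at most $C\theta_k^{-2}$.

Fix a species $i$ and let $\Psi_j^s$ be the flow of $-m_i\La\nabla h_j$. In block $k$ we always have $\Phi_t=\Psi_j^s$ for some $j$ and some $s\in[0,a_k]$. Hence $\Phi_t$ is $O(\delta)$-close to the identity in $C^2$, and equals the identity after each round trip. Until Step 4 we work on the largest time interval on which the solution exists and \eqref{eq:boot} holds for all species. No constant depends on $L$ or $\delta$.

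\paragraph{Step 1: Geometry of the sweeps.}
There is $\gamma>0$ such that, for small $\delta$ and $0\le s\le a'<a\le2\delta$,
\begin{equation}\label{eq:geo}
0\le g(\Psi_j^sx)\le\gamma(a-a')\quad\Longrightarrow\quad\min_{j'}g(\Psi_{j'}^ax)\le-\gamma(a-a').
\end{equation}
Indeed, put $f_{j'}(s)=g(\Psi_{j'}^sx)$ and $e=\gamma(a-a')$, and suppose that $f_{j'}(a)>-e$ for all $j'$. The point $x$ is within $O(\delta)$ of $\Gamma$. By Lemma~\ref{lem:runge}, for a suitable fixed $\gamma$, one of the $f_{j'}$ has derivative at most $-4\gamma$ on $[0,a]$. Hence $g(x)>4\gamma a-e$. Since $|f_j''|\le C$,
\[
f_j(s)\ge\Big(1-\frac sa\Big)g(x)+\frac saf_j(a)-C\delta(a-s)>2\gamma(a-s)-e\ge e,
\]
which is a contradiction.

\paragraph{Step 2: The mass near the wall.}
For $x_0\in\Gamma$ let
\[
\zeta_0(x)=\exp\Big(-\theta_kg(x)-\sqrt{1+|x-x_0|^2/\delta^2}\Big).
\]
Let $t_{k,j}$ be the turning time of the $j$th round trip in block $k$, so that $\Phi_{t_{k,j}}=\Psi_j^{a_k}$. We apply Lemma~\ref{lem:weight} with $\theta=\theta_k$ and $t_0=t_{k,j}$, for each $j$. On $\Gamma$ the transported weights satisfy
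\[
\nabla\log\zeta=\theta_k\big(\bn+O(\delta)+O(4^{-k})\big).
\]
The sign condition therefore holds if $\ell_0$ is large and $\delta$ is small.

Let $t$ belong to block $k+1$ and let $x\in\Omega\cap B(x_0,1/R_{k+1})$. For large $\ell_0$ we have $g(x)\le\gamma(a_k-a_{k+1})=\gamma\delta2^{-k-1}$. By \eqref{eq:geo}, applied to $\Phi_t^{-1}x$, one of the $J$ weights is at least $C^{-1}e^{\gamma2^{k-1}}$ at $(t,x)$. Consequently
\[
\int_{\Omega\cap B(x_0,1/R_{k+1})}c_i(t)\le Ce^{-\gamma2^{k-1}}\sum_j\int_\Omega c_i(t_{k,j},x)\,e^{-|x-x_0|/\delta}\dd x .
\]
We take the power $p\in\{2,4\}$. H\"older's inequality gives a factor $\delta^{3(p-1)}$, and integration over $x_0\in\Gamma$ gives a factor $\delta^2$. Since $t_{k+1}R_{k+1}\le C\delta$, we obtain
\begin{equation}\label{eq:Bk}
t_{k+1}\,\mathcal B_{p,R_{k+1}}(c_i(t))\le C(\delta R_{k+1})^{3p}e^{-\gamma2^k}\max_j\norm{c_i(t_{k,j})}_p^p .
\end{equation}
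We repeat the argument with $\zeta_0=e^{-\theta_Lg}$, taking $a=a_L$ and $a'=0$ in \eqref{eq:geo}. At the end of block $L$, if it is reached, this gives
\begin{equation}\label{eq:vac}
\int_{\{0<g\le\gamma\delta\}}c_i\le CM_i\,e^{-\gamma4^L}.
\end{equation}

\paragraph{Step 3: Bounds for the concentrations.}
Let $Q_k$ be the supremum of $E_p(t)\exp\big(-C\int_0^t(1+\norm{\bb_i}_\infty^2)\big)$ up to the end of block $k$, with $C$ from Lemma~\ref{lem:Lp}. In the first block we use \eqref{eq:crude} and $R_\ell^2t_\ell\le C2^{8\ell}$, which give $Q_\ell\le C_{\ell,K}$. In the later blocks, \eqref{eq:Bk} yields
\[
Q_{k+1}\le\big(1+C2^{24pk}e^{-\gamma2^k}\big)Q_k .
\]
The product of these factors converges. Integrating the inequality of Lemma~\ref{lem:Lp} for $p=2$ as well, we conclude that
\begin{equation}\label{eq:cb}
\norm{c_i}_{L^\infty L^4}+\norm{\nabla c_i}_{L^2L^2}\le C_{\ell,K}.
\end{equation}

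\paragraph{Step 4: Bounds for the velocity.}
In this step constants may depend on $\ell$ and $K$. The integral of $\norm{\rho\nabla h}_4$ over one block is at most $C\delta$. Thus the contribution $\bw_k$ of block $k$ to $\bw$ satisfies $\norm{\bw_k}_4\le C\delta$. To sum over $k$, we use the cancellation within a round trip.

Consider a round trip for $h_j$ in block $k$, and write $\Phi_t=\Psi_j^{a(t)}$. For $\bphi\in W_0^{1,2}(\Omega)$, extended by zero, define $\chi$ by
\[
\chi(t,\Phi_tx)=\int_0^{a(t)}(\bphi\cdot\nabla h_j)(\Psi_j^sx)\dd s .
\]
Then $\partial_t\chi+\bX_i\cdot\nabla\chi=\bphi\cdot\nabla h$ and $\norm{\nabla\chi}_2\le C\delta\norm\bphi_{W^{1,2}}$. Moreover, $\chi$ vanishes at both ends of the trip. Testing \eqref{eq:lin} with $\chi$ and using \eqref{eq:boot} and \eqref{eq:cb}, we get
\begin{equation}\label{eq:cancel}
\Big|\iint c_i\,\nabla h\cdot\bphi\Big|=\Big|\iint(D_i\La\nabla c_i-c_i\bb_i)\cdot\nabla\chi\Big|\le C\delta\sqrt{t_k}\,\norm\bphi_{W^{1,2}} .
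\end{equation}
Now let $t$ lie after the pause of block $k$. Take $\bphi_0\in L^{4/3}_\sigma(\Omega)$ of norm one and put $\bphi(s)=e^{-(t-s)\CA}\bphi_0$. During the round trips we have $t-s\ge\theta_k^{-2}$, so
\[
\norm{\bphi(s)}_{W^{1,2}}\le C\theta_k^{7/4},\qquad\norm{\partial_s\bphi(s)}_{4/3}\le C\theta_k^2 .
\]
We freeze $\bphi(s)$ at the start of the block and apply \eqref{eq:cancel}. By duality,
\[
\norm{\bw_k(t)}_4\le C\delta\big(t_k\theta_k^2+\sqrt{t_k}\,\theta_k^{7/4}\big)\le C\delta^{1/4}2^{-k/2}.
\]
At any time only one block is in progress. Hence $\norm{\bw(t)}_4\le C\delta^{1/4}$. Lemma~\ref{lem:fluid} now bounds $\norm\bv_4$ and gives
\[
\norm{\bb_i}_{L^2L^\infty}\le C\theta_\ell^{-1/4}+C\delta\sum_{k\ge\ell}\theta_k^{-1/4}\le\frac12
\]
for small $\delta$. By continuation, the solution exists and satisfies \eqref{eq:boot} up to the end of block $L$.

\paragraph{Step 5: The mass entering $\{g>r\}$.}
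Let $\hat c$ solve the linear problem \eqref{eq:lin}, with the same drift and with initial value $c_i(0)\mathbf 1_{\{g\le r\}}$. Then $c_i-\hat c$ is nonnegative and has constant mass $\int_{\{g>r\}}c_i(0)$. Put $\theta=\theta_\ell$ and
\[
F(s)=\big(1+e^{\theta(r-s)}\big)^{-1}+e^{-\theta(s+r/2)} .
\]
We have $F\ge1/2$ on $[r,\infty)$ and $F'\le0$ on $(-\infty,r/4]$. If $r\ge C_*\delta$ with $C_*$ large, the weight $\zeta_0=F\circ g$ therefore satisfies the hypotheses of Lemma~\ref{lem:weight} with $t_0=0$. At the end of block $L$, that lemma and \eqref{eq:morse} give
\[
\int_{\{g>r\}}\hat c\le C\norm{c_i(0)}_\infty\int_0^rF(s)\dd s\le C\theta^{-1}\norm{c_i(0)}_\infty .
\]
Here $C$ does not depend on $\ell$ or $K$. So the final state satisfies \eqref{eq:leak}.

The final states are bounded in $\CY$ uniformly in $L$, and they are reached at cost at most $C_{\ell,K}\delta^2$. Let $y'$ be a weak limit point as $L\to\infty$. Lemma~\ref{lem:T}, \eqref{eq:vac} and Step 5 show that it has the required properties.
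\end{proof}

\section{Control of compactly supported concentrations}\label{sec:bulk}

In this section $(\bv,c)\in\CY_M$, and $c$ has compact support in $\Omega$. A \emph{path} is a step function $h\colon[0,s_*]\to\CP$. Let $\Phi_s^i$ be the flow of $-m_i\La\nabla h(s)$, which preserves volume. The path is \emph{admissible} if $\Phi_s^i(\supp c_i)\subset\Omega$ for all $i$ and $s$. We denote by $c_i^h(s)$ the push-forward of the density $c_i$ under $\Phi_s^i$. We call $c^h(s_*)$ the \emph{end} of the path and
\[
\bI^h\coloneqq-\frac1\kappa\,\PP\int_0^{s_*}\sum_iz_i\,c_i^h(s)\nabla h(s)\dd s
\]
its \emph{impulse}. Retracing a path backwards restores $c$ and cancels the impulse.

\subsection{The limit of strong fields}

\begin{lem}\label{lem:fast}
For every admissible path, $\CT\big((\bv,c),(\bv+\bI^h,c^h(s_*))\big)=0$.
\end{lem}
\begin{proof}
Approximate the values of $h$ as in Lemma~\ref{lem:runge}(i). On $\supp c_i$ the flows converge in $C^1$. The approximating paths are thus eventually admissible, and their ends and impulses converge weakly in $L^4$. By Lemma~\ref{lem:T} we may assume that $h$ takes values in $H\CU$, extended to $\R^3$ as in Section~\ref{sec:est}.

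We apply the potential $Rh(Rt)$ on $[0,s_*/R]$ and call the solution $(\bv^R,c^R)$. Constants may depend on the path and the state, but not on $R$. As before, we first assume \eqref{eq:boot}. Choose a compact neighborhood of $\supp c_i$ whose images under $\Phi^i_s$ stay in $\Omega$. Let $\chi$ be smooth, equal to $0$ on $\supp c_i$ and equal to $1$ outside this neighborhood. We use Lemma~\ref{lem:weight} with $\theta=\sqrt R$ and $\zeta_0=e^{\theta\chi}$. The transported weight equals $e^{\sqrt R}$ on a fixed collar of $\Gamma$, so the mass in this collar is at most $Ce^{-\sqrt R}$.

Lemma~\ref{lem:Lp} now bounds $c_i^R$ in $L^\infty L^4$ and $\nabla c_i^R$ in $L^2L^2$. Hence $\int\norm{\rho\nabla h}_4\dd t$ is bounded for the rescaled potential, and so is $\norm\bw_4$. Lemma~\ref{lem:fluid} bounds $\norm{\bv^R}_4$ and gives $\norm{\bb_i}_{L^2L^\infty}\le CR^{-1/8}$. For large $R$ the solution therefore exists on the whole interval, and its cost is $O(1/R)$.

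For $f\in C_c^\infty(\R^3)$, testing \eqref{eq:lin} with $f\circ(\Phi_{Rt}^i)^{-1}$ yields
\[
\int_\Omega c_i^R(s/R)\,f\circ(\Phi_s^i)^{-1}=\int_\Omega c_if+O(R^{-1/2}).
\]
Thus $c^R(s/R)\rightharpoonup c^h(s)$ for each $s$. Duhamel's formula gives
\[
\bv^R(s_*/R)=\bv-\frac1\kappa\int_0^{s_*}e^{-(s_*-s)\CA/R}\,\PP\big(\rho^R(s/R)\nabla h(s)\big)\dd s+o(1)\ \rightharpoonup\ \bv+\bI^h .
\]
Lemma~\ref{lem:T} completes the proof.
\end{proof}

\subsection{Rearranging each species separately}

\begin{lem}\label{lem:lie}
Let $c_i'\prec c_i$ for all $i$. Then $c'$ is a weak limit in $L^4$ of ends of admissible paths. If $c'$ has compact support, these ends can be chosen with supports in a fixed compact subset of $\Omega$.
\end{lem}
\begin{proof}
We work in the coordinates $\tilde x$ and omit the tildes.

\paragraph{Step 1: The Lie algebra.}
For a vector field $\bs Y$ and $a\in\R^N$, write $\bs Y\otimes a=(a_1\bs Y,\dots,a_N\bs Y)$. Let $\mathfrak L$ be the Lie algebra generated, with componentwise brackets, by $\nabla h\otimes m$ for $h\in\CP$. Put
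\[
\bs S_{jk}=x_k\partial_j+x_j\partial_k\quad(j\ne k),\qquad\bs q=x_2x_3\partial_1+x_1x_3\partial_2+x_1x_2\partial_3 .
\]
Since $[\partial_j,\bs S_{jk}]=\partial_k$, the algebra contains $\partial_k\otimes(m_1^n,\dots,m_N^n)$ for every $n\ge1$. By (A3) and Vandermonde's determinant, it contains $\partial_k\otimes e_i$.

Consider $\mathfrak L_i=\{\bs Y:\bs Y\otimes e_i\in\mathfrak L\}$. This Lie algebra contains the constant fields and is stable under brackets with $\bs q$. It contains the three fields $\bs S_{jk}$, because these are the derivatives of $\bs q$. They generate the algebra $\mathfrak{sl}_3$ of trace-free linear fields. With $\bs Z=x_1\partial_1-x_2\partial_2$ we find
\[
[\bs Z,[\bs Z,\bs q]]-2[\bs Z,\bs q]=8x_2x_3\partial_1\in\mathfrak L_i .
\]
The identities
\[
[x_2^n\partial_3,\,x_2x_3\partial_1]=x_2^{n+1}\partial_1,\qquad[x_2^{n+1}\partial_1,\,x_1\partial_3]=x_2^{n+1}\partial_3
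\]
show by induction that $x_2^n\partial_1\in\mathfrak L_i$ for all $n$. The homogeneous elements of $\mathfrak L_i$ of degree $n$ form a finite-dimensional $\mathfrak{sl}_3$-module, which is invariant under $SL_3(\R)$. Hence $\mathfrak L_i$ contains every shear $(\bs k\cdot x)^n\bs a$ with $\bs k\cdot\bs a=0$.

Let $\bs u\in C_c^\infty(\Omega)$ be divergence-free. Its Fourier series on a large torus consists of terms $\cos(\bs k\cdot x)\bs a$ and $\sin(\bs k\cdot x)\bs a$ with $\bs k\cdot\bs a=0$. By Taylor expansion, $\bs u$ is a uniform limit on $\overline\Omega$ of elements of $\mathfrak L_i$.

\paragraph{Step 2: Flows.}
We regard $\bs Y\in\mathfrak L$ as one vector field on $\R^3\times\{1,\dots,N\}$. An iterated bracket of length $n$ is the leading term of an iterated commutator of flows with times $\pm t^{1/n}$. Composing such commutators, we obtain paths whose end maps satisfy $W_t=\mathrm{id}+t\bs Y+o(t)$ and whose intermediate maps are $\mathrm{id}+o(1)$, locally uniformly as $t\downarrow0$. By the convergence of consistent one-step schemes, the $n$-fold repetition of the path for $W_{1/n}$ follows the flow of $\bs Y$ on $[0,1]$ as $n\to\infty$. The convergence is uniform on compact sets on which this flow exists, and includes the intermediate points.

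For a connected open set $O\subseteq\Omega$, let $\mathcal G(O)$ be the group generated by the time-one maps of divergence-free fields in $C_c^\infty(O)$. Step 1, Gronwall's lemma and concatenation give the following. For any $\Theta_1,\dots,\Theta_N\in\mathcal G(O)$, there are admissible paths with $\Phi^i_{s_*}\to\Theta_i$ uniformly on $\supp c_i$ for all $i$. Their ends converge weakly to $(c_i\circ\Theta_i^{-1})_i$.

\paragraph{Step 3: Rearrangements.}
Choose $O$ such that $c$ and $c'$ vanish outside $O$, with $O\Subset\Omega$ if $c'$ has compact support. It remains to show that $c_i'$ is in the weak closure of $\{c_i\circ\Theta:\Theta\in\mathcal G(O)\}$. This is classical, cf.\ \cite{BG}, and we recall the argument. By the result quoted in Section~\ref{sec:not}, we may assume that $c_i'$ is equimeasurable with $c_i$.

Approximate both functions in $L^4$ by their averages on a finite, face-connected family of congruent small cubes in $O$. The decreasing rearrangements of the two step functions are close. Hence a permutation of the cubes takes the first close to the second. This permutation is a product of transpositions of adjacent cubes.

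Two adjacent cubes form a box $\Pi\times[0,a]$, with $\Pi$ a centered rectangle. They are exchanged by the half-turn $(x',x_3)\mapsto(-x',x_3)$. Let $\nu$ be a smooth norm on $\R^2$ whose unit ball nearly fills $\Pi$. All nonzero orbits of $\nabla^\perp\nu^2$ have the same period, and the flow at half this period is $-\mathrm{id}$. The fields $\chi(\nu,x_3)\nabla^\perp\nu^2$, with cut-offs $\chi\in C_c^\infty((0,1)\times(0,a))$, are divergence-free. Their flows approximate the half-turn in measure. For volume-preserving maps this implies strong convergence of the composition operators on $L^4$, which is preserved under finite products.

All functions involved are bounded in $L^4$. The weak topology is metrizable on bounded sets, so a diagonal sequence proves the lemma.
\end{proof}

\subsection{Control of the velocity}

\begin{propo}\label{prop:bulk}
Let $c$ have compact support and let $c_i'\prec c_i$ for all $i$. Then
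\[
\CT\big((\bv,c),(\bv',c')\big)=0\qquad\text{for all }\bv,\bv'\in L^4_\sigma(\Omega).
\]
\end{propo}
\begin{proof}
We begin with $c'=c$. Let $\mathcal V$ be the set of $\bI\in L^4_\sigma(\Omega)$ such that $\CT((\bv,c),(\bv\pm\bI,c))=0$ for all $\bv$ and both signs. By Lemma~\ref{lem:T}, it is an additive group that is closed under weak sequential limits. We show that $\mathcal V=L^4_\sigma(\Omega)$.

\paragraph{Step 1: Closed loops.}
Put $V=|\supp c|<|\Omega|$. Let $\mathcal C$ be the set of $f\in C_c^\infty(\Omega)^N$ with $0\le f_i\le M_i/V$ and $\int f_i=M_i$. By Lemmas~\ref{lem:major} and~\ref{lem:lie}, each $f\in\mathcal C$ is a weak limit of ends of admissible paths, all supported in a fixed compact set.

Let $\bs\alpha\colon[0,1]\to\R^3$ be a small closed polygon with $\bs\alpha(0)=0$. We follow one of these paths, then apply the linear potentials with $\nabla h=-\dot{\bs\alpha}$, and then retrace the path. The middle part translates species $i$ along $m_i\La\bs\alpha$, so the whole path is admissible and ends at $c$. Only the middle part contributes to the impulse, and reversing $\bs\alpha$ changes its sign. By Lemma~\ref{lem:fast} and passage to the weak limit,
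\[
\frac1\kappa\,\PP\sum_iz_i\int_0^1f_i(\,\cdot-m_i\La\bs\alpha)\,\dot{\bs\alpha}\dd s\in\mathcal V .
\]
For an arbitrary closed polygon, we apply this to $\bs\alpha/\sqrt n$, multiply by $n$, and let $n\to\infty$. Taylor's formula gives
\begin{equation}\label{eq:loop}
\PP(B\La\nabla\sigma)\in\mathcal V,\qquad B=-\frac1\kappa\int_0^1\dot{\bs\alpha}\otimes\bs\alpha\dd s,\qquad\sigma=\sum_iD_iz_i^2f_i .
\end{equation}
Parallelograms produce every antisymmetric matrix $B$. Hence $\mathcal V$ contains the closed linear span of the fields \eqref{eq:loop}.

The functions $\sigma$ span $C_c^\infty(\Omega)$. Indeed, take a cut-off $0\le\chi\le1$ that equals one on a given compact set and has $\int\chi>V$, and let $f_i=M_i\chi/\int\chi$. We remain in $\mathcal C$ if we add to $f_1$ a small smooth function of mean zero supported in that compact set. So the span contains all test functions of mean zero. It also contains a function of positive mean.

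\paragraph{Step 2: Density.}
Let $\bphi\in L^{4/3}_\sigma(\Omega)$ annihilate the fields \eqref{eq:loop}. Writing $B=\La^{-1}B'\La^{-1}$, we get
\[
\int_\Omega\La^{-1}\bphi\cdot B'\nabla\sigma=0
\]
for all antisymmetric $B'$ and all $\sigma\in C_c^\infty(\Omega)$. Thus $\La^{-1}\bphi$ is curl-free. By (A1), $\bphi=\La\nabla q$ with $q\in W^{1,4/3}(\Omega)$. Since $\bphi\in L^{4/3}_\sigma(\Omega)$, we have $\int\La\nabla q\cdot\nabla u=0$ for all $u\in C^\infty(\overline\Omega)$. We choose for $u$ the solutions of the conormal problem with smooth right-hand sides of mean zero. This shows that $q$ is constant. Hence $\bphi=0$, and $\mathcal V=L^4_\sigma(\Omega)$ by the Hahn--Banach theorem.

\paragraph{Step 3: General $c'$.}
Let $c^n\rightharpoonup c'$ be ends of admissible paths, as in Lemma~\ref{lem:lie}. Each $c^n$ has compact support. Lemma~\ref{lem:fast} takes us to $c^n$ with some velocity, and the case just proved changes this velocity to $\bv'$. So $\CT((\bv,c),(\bv',c^n))=0$, and Lemma~\ref{lem:T} applies.
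\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Controllability and tracking (proof of Theorem~\ref{thm:main})}

\paragraph{Step 1: Mixing.}
Let $y\in\CY_M$. Proposition~\ref{prop:wall} leads to a state $(\bv',c')$ with compactly supported concentrations, at cost $O(\delta^2)$. Since $\bar c_i\prec c_i'$, Proposition~\ref{prop:bulk} leads from there to $(0,\bar c)$ at no cost. Letting $\delta\downarrow0$, we get $\CT(y,(0,\bar c))=0$.

\paragraph{Step 2: Unmixing.}
Let $(\bv^1,c^1)\in\CY_M$ with $c^1$ bounded. Choose $V_*\in(0,|\Omega|)$ such that $c_i^1\le M_i/V_*$ for all $i$, and fix $\mu\in(0,1)$. For $V\in[V_*,|\Omega|]$, let $A_V=\{0<g\le r(V)\}$ have measure $V$, which is possible by \eqref{eq:morse}. Define
\[
c_i^V=(1-\mu)\frac{M_i}V\mathbf 1_{A_V}+\mu\bar c_i .
\]
Then $c^{|\Omega|}=\bar c$, $c_i^V\le M_i/V_*$ and $r(V)\ge r(V_*)>0$. There is $\beta>0$ such that $|\{0<g\le\gamma\delta\}|\ge\beta\delta$ for small $\delta$. We fix $\ell\ge\ell_0$ with
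\[
C_*4^{-\ell}/V_*\le\mu\beta/|\Omega|,
\]
and set $\delta=(|\Omega|-V_*)/(\beta n)$ for a large integer $n$.

Let $V\ge V_*+\beta\delta$, and apply Proposition~\ref{prop:wall} to $(0,c^V)$. Its constants are uniform in $V$. We obtain a compactly supported $c'$. The set $A_V\cap\{g>\gamma\delta\}$ has measure at most $V-\beta\delta$. By \eqref{eq:leak}, the mass of $c_i'$ outside this set is at most
\[
\mu M_i\Big(1-\frac V{|\Omega|}\Big)+C_*4^{-\ell}\delta\,\frac{M_i}{V_*}\le\mu M_i\Big(1-\frac{V-\beta\delta}{|\Omega|}\Big).
\]
Lemma~\ref{lem:major} gives $c_i^{V-\beta\delta}\prec c_i'$. By Proposition~\ref{prop:bulk},
\[
\CT\big((0,c^V),(0,c^{V-\beta\delta})\big)\le C\delta^2,
\]
with $C$ independent of $V$ and $n$.

We make $n$ such steps, starting from $V=|\Omega|$. In the last one $V-\beta\delta=V_*$, so Lemma~\ref{lem:major} and Proposition~\ref{prop:bulk} allow us to end at $(\bv^1,(1-\mu)c^1+\mu\bar c)$ instead. The total cost is at most $Cn\delta^2=O(1/n)$. We let $n\to\infty$ and then $\mu\downarrow0$, and find $\CT((0,\bar c),(\bv^1,c^1))=0$. States with bounded concentrations are dense in $\CY_M$. Together with Step 1 and Lemma~\ref{lem:T}, this proves
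\begin{equation}\label{eq:zero}
\CT(y,y')=0\qquad\text{for all }y,y'\in\CY_M .
\end{equation}

\paragraph{Step 3: Tracking.}
By density, we may assume that $y_Q$ is a step function with values in $\CY_M$ and equals $y_1$ near $T$. Fix $\eta'>0$. Each of the finitely many values $\hat y$ of $y_Q$ has a neighborhood from which the uncontrolled solution stays within $\eta'$ of $\hat y$ for a time $t_*>0$. Divide $[0,T]$ into $n$ intervals, each shorter than $t_*$, on which $y_Q$ is constant. Let $\epsilon>0$ be smaller than all their lengths.

At the start of each interval, \eqref{eq:zero} lets us steer the current state into the relevant neighborhood at cost less than $\epsilon$. In particular, this takes time less than $\epsilon$. We then set $\xi=0$ for the rest of the interval. The resulting solution exists on $[0,T]$ and satisfies
\[
\norm{y(T)-y_1}\le\eta',\qquad\norm{y-y_Q}_{L^2(0,T;\CY)}^2\le T\eta'^2+2n\epsilon\big(1+\norm{y_Q}_{L^\infty(0,T;\CY)}^2\big).
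\]
We choose first $\eta'$ and then $\epsilon$ small. Finally, continuous dependence allows us to replace the control by a smooth one.\qed

\subsection{The mixing problem (proof of Corollary~\ref{cor:mix})}

If $\alpha_{\bv}=0$, apply Theorem~\ref{thm:main} with $y_Q=(0,\bar c)$. If $\alpha_{\bv}>0$, apply it with $y_Q=(n\bs u,\bar c)$, where $0\ne\bs u\in L^4_\sigma(\Omega)$ and $n\to\infty$. The claim follows because $\norm{\nabla\times\bv}_2=\norm{\nabla\bv}_2\ge C^{-1}\norm\bv_2$ for divergence-free fields that vanish on $\Gamma$.\qed

\subsection{Global solutions (proof of Corollary~\ref{cor:pulse})}

By neutrality, $\bar y=(0,\bar c)$ is a steady state for $\xi=0$. In view of Theorem~\ref{thm:main}, it suffices to prove that it is locally exponentially stable in $\CY_M$. The linearization consists of the unforced Stokes system and
\[
\partial_tu_i=D_i\bar c_i\nabla\cdot(\La\nabla\pi_i),\qquad\pi_i=\frac{u_i}{\bar c_i}+z_iG\sum_jz_ju_j,
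\]
with $\La\nabla\pi_i\cdot\bn=0$ on $\Gamma$ and $\int u_i=0$. The operator $G$ is symmetric, nonnegative and bounded on $L^2(\Omega)$. Hence $E=\sum_i\int u_i\pi_i$ is comparable to $\norm u_2^2$, and
\[
E'=-2\sum_iD_i\bar c_i\int_\Omega\La\nabla\pi_i\cdot\nabla\pi_i .
\]
Since the $u_i$ have mean zero, Poincar\'e's inequality gives $E\le C\norm u_2\norm{\nabla\pi}_2$. So $E$ decays exponentially. By \eqref{eq:LqLr}, the linearized semigroup also decays exponentially in $\CY$.

For large $t$, the solution map $F_t$ is defined near $\bar y$ and differs from its linearization by a quadratic term. It therefore satisfies $\norm{F_ty-\bar y}\le\frac12\norm{y-\bar y}$ for $y\in\CY_M$ near $\bar y$. Iteration gives global existence and exponential convergence.\qed

\end{document}
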